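\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\linm}{\leq_{\mathrm{im}}}
\newcommand{\lperm}{\leq_{\mathrm{im}}^{*}}
\newcommand{\gem}{\mathrm{Gem}}
\newcommand{\htg}{\widehat{K}_4}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\excl}{Excl}

\title{Rigid chains and well-quasi-ordering\\ by induced minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Błasiok, Kamiński, Raymond and Trunck proved that the $H$-induced minor-free graphs are well-quasi-ordered by induced minors exactly when $H$ is an induced minor of one of two graphs, the $\gem$ and $\htg$. They asked what happens when several graphs are forbidden.

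We prove a dichotomy theorem for any number of forbidden graphs. It assumes a condition on dense graphs, which holds as soon as the class omits the $\gem$, or $\htg$, or some complete graph, or some complete graph minus an edge. Such a class is well-quasi-ordered with labels if and only if it has no long \emph{rigid chains}. For finitely many forbidden graphs the criterion is decidable, and if these graphs have minimum degree at least two, it also characterizes well-quasi-ordering without labels. For example, if $t\geq5$ and $H$ is 2-connected with at least 23 vertices, then forbidding $H$ and $K_t$ gives a well-quasi-order if and only if $H$ is a fan.
\end{abstract}

\section{Introduction}

A quasi-order is a \emph{well-quasi-order} (\emph{wqo}) if every infinite sequence $x_1,x_2,\dots$ has two terms $x_i\leq x_j$ with $i<j$. Graphs are wqo by minors~\cite{GM20}. They are not wqo by \emph{induced minors}, where only vertex deletions and edge contractions are allowed~\cite{Thomas85}. We write $\linm$ for this relation and call a class closed under it an \emph{ideal}. Every ideal is the class $\excl(\cF)$ of the graphs with no induced minor in some set $\cF$, and one would like to know which sets $\cF$ give a wqo.

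Thomas~\cite{Thomas85} showed that $\excl(K_4)$ is wqo. The same was proved by Ding~\cite{Ding} for chordal graphs of bounded clique number, and by Fellows, Hermelin and Rosamond~\cite{FHR} for graphs of bounded circumference. Błasiok, Kamiński, Raymond and Trunck~\cite{BKRT} settled the case of one forbidden graph. Writing $*$ for the join, their theorem says that $\excl(H)$ is wqo if and only if $H$ is an induced minor of $\gem=K_1*P_4$ or of $\htg=K_2*(K_2+K_1)$. These two ideals were studied further in~\cite{BOS,DS}.

The case of several forbidden graphs is raised at the end of~\cite{BKRT}. The closest work we know is the thesis of Lewchalermvongs~\cite{Lew}, who determined the wqo subclasses of one ideal, $\excl(W_4,K_5^-)$. Here $W_4$ is the wheel on five vertices and $K_t^-$ is $K_t$ minus an edge. More is known for other relations. For topological minors, Robertson's conjecture identifies a chain-like obstruction; see Liu and Thomas~\cite{LT}. For induced subgraphs, the results of Dumas and Lopez~\cite{DL} and of Duron, Mählmann and Toruńczyk~\cite{DMT} show that a hereditary class which is wqo with two labels is wqo with any wqo of labels.

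In this paper we obtain results of both kinds for induced minors. Two sequences of graphs delimit their range.
\begin{itemize}
\item $J_t$ is the join $K_t*P_4$.
\item $E_t$ is obtained from the complete graph on $\{a_1,b_1,\dots,a_t,b_t,x,y\}$ by deleting the edge $xy$ and adding, for each $i$, a vertex adjacent to $a_i$ and $b_i$ only.
\end{itemize}
An ideal is \emph{tame} if it omits $J_t$ and $E_t$ for some $t$. For $t\geq2$, each of $K_t$, $K_t^-$, $\htg$ and the $\gem$ is an induced minor of both $J_t$ and $E_t$. (To find the $\gem$ in $E_t$, contract $b_1a_2$; the others are induced subgraphs.) So all the ideals mentioned above are tame, and so is every ideal of graphs excluding a fixed minor.

\section{Rigid chains and well-quasi-ordering}

Let $X$ and $Y$ be sets of $k$ vertices of a graph $L$, not necessarily disjoint. An \emph{$X$--$Y$ separator} is a vertex set meeting every path from $X$ to $Y$; it may intersect $X\cup Y$. A \emph{linkage} is a set of $k$ disjoint paths from $X$ to $Y$. We call $(L,X,Y)$ a \emph{rigid link of order $k$} if $X$ and $Y$ span the same number $m$ of edges and
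\begin{enumerate}[(R1)]
\item no $X$--$Y$ separator has fewer than $k$ vertices, and none with $k$ vertices spans more than $m$ edges;
\item in every linkage, more than $m$ pairs of paths are joined by an edge.
\end{enumerate}
Thus contracting a linkage always creates more edges than any minimum separator has.

A \emph{rigid chain of order $k$ and length $n$} is a graph that is the union of induced subgraphs $L_1,\dots,L_n$, given with sets $X_0,\dots,X_n$ (its \emph{joints}), such that every $(L_i,X_{i-1},X_i)$ is a rigid link of order $k$ and
\[
V(L_1\cup\dots\cup L_i)\cap V(L_{i+1}\cup\dots\cup L_n)=X_i\qquad(0<i<n).
\]
An ideal \emph{has long rigid chains} if, for some $k$, it contains rigid chains of order $k$ and arbitrarily large length.

A class is \emph{labeled wqo} if it remains wqo when vertices carry labels from any wqo, and \emph{2-wqo} if it does so for two incomparable labels (see Section~\ref{s:prelim}). We can now state the main result.

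\begin{theorem}[Dichotomy Theorem]\label{t:dich}
For a tame ideal $\cG$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\cG$ is labeled wqo by $\linm$;
\item $\cG$ is 2-wqo by $\linm$;
\item $\cG$ does not have long rigid chains.
\end{enumerate}
If $\cG=\excl(\cF)$ for a finite set $\cF$ of graphs of minimum degree at least two, they are also equivalent to:
\begin{enumerate}[(i)]\setcounter{enumi}{3}
\item $\cG$ is wqo by $\linm$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:algo}
There is an algorithm that, given a finite set $\cF$ such that $\excl(\cF)$ is tame, decides whether $\excl(\cF)$ is labeled wqo.
\end{theorem}

The criterion can also be applied by hand. Let $\Delta_t$ be obtained from the path $P_t$ by adding, for each edge, a vertex adjacent to its two ends. Let $P_t[H]$ be obtained from $t$ disjoint copies of $H$, called \emph{columns}, by making consecutive columns complete to each other. A \emph{fan} is a graph $K_1*P_t$.

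\begin{corollary}\label{c:classes}
For every $t$, the ideals
\[
\excl(J_t,\ E_t,\ K_2*P_t,\ K_1*\Delta_t,\ P_t[K_2])\quad\text{and}\quad\excl(J_t,\ E_t,\ C_4)
\]
are labeled wqo. So is every tame ideal that omits a fan.
\end{corollary}

For $t=4$, each of the five graphs in the first list contains both the $\gem$ and $\htg$ as induced minors. The two well-quasi-ordering theorems of~\cite{BKRT} therefore follow from this one case, and our proof does not use them. The other two statements contain the results of~\cite{Ding} and~\cite{FHR} quoted above. We also get an explicit dichotomy for pairs.

\begin{corollary}\label{c:pairs}
Let $K$ be $K_t$ with $t\geq5$ or $K_t^-$ with $t\geq6$, and let $H$ be a 2-connected graph on at least 23 vertices. Then $\excl(H,K)$ is wqo by $\linm$ if and only if $H$ is a fan.
\end{corollary}

\paragraph{Classes that are wqo.}
The hard implication of Theorem~\ref{t:dich} is from (iii) to (i). It rests on a description of the highly connected parts of a graph. A set $U\subseteq V(G)$ is \emph{$\theta$-lean} if every component of $G-U$ has fewer than $\theta$ neighbors, and every separation $(A,B)$ of order $k<\theta$ has $|A\cap U|\leq k$ or $|B\cap U|\leq k$.

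Suppose that some pairs of vertices of a graph are declared \emph{tied}. A vertex set is \emph{basic} if it is a clique, or if it induces a cograph and contains no tied pair. Basic sets have \emph{depth} $0$. A set has depth at most $d+1$ if, after deleting at most one vertex, it can be partitioned into sets of depth at most $d$ so that vertices in different parts are neither adjacent nor tied. Taking a subset or removing ties does not increase the depth. We write $\Gamma_t$ for the $t\times t$ grid.

\begin{theorem}[Decomposition of lean sets]\label{t:dec}
For every $t$ there are computable integers $\theta$ and $d$ with the following property. Every $\theta$-lean set $U$ of a graph $G\in\excl(J_t,E_t,\Gamma_t)$ has a subset $Z$ such that
\begin{enumerate}[(i)]
\item $|N[C]\cap U|\leq d$ for every component $C$ of $G-Z$; and
\item $Z$ has depth at most $d$, where two vertices are tied if they have neighbors in a common component of $G-Z$.
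\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:wqo}
Let $\theta$ be given by Theorem~\ref{t:dec} for $t$. If an ideal $\cG$ omits $J_t$, $E_t$ and $\Gamma_t$, and its rigid chains of order less than $\theta$ have bounded length, then $\cG$ is labeled wqo.
\end{theorem}

\paragraph{Organization of the paper.}
Section~\ref{s:prelim} fixes notation and states the results we quote. Section~\ref{s:anti} turns rigid chains into antichains. In Section~\ref{s:dich} we derive Theorems~\ref{t:dich} and~\ref{t:algo} and the corollaries from Theorem~\ref{t:wqo}. Theorems~\ref{t:dec} and~\ref{t:wqo} are proved in Sections~\ref{s:dec} and~\ref{s:wqo}. Section~\ref{s:fin} says what remains open.

\section{Preliminaries}\label{s:prelim}

\subsection{Graphs and separations}

Graphs are finite and simple. We identify a component with its vertex set. For a vertex set $C$, $N(C)$ is the set of vertices outside $C$ with a neighbor in $C$, and $N[C]=C\cup N(C)$. Two disjoint sets are \emph{adjacent} if an edge joins them. A \emph{hole} is an induced cycle of length at least four. A \emph{cograph} is a graph with no induced $P_4$. It is well known that a connected cograph with at least two vertices is the join of two nonempty graphs.

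A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{separator} is $A\cap B$ and its \emph{order} is $|A\cap B|$. The $X$--$Y$ separators are exactly the separators of the separations with $X\subseteq A$ and $Y\subseteq B$.

If $S$ spans $e(S)$ edges, its \emph{weight} is
\[
w(S)=(|S|,-e(S))\in\mathbb Z^2 .
\]
Weights are added coordinatewise and compared lexicographically; \emph{lighter} and \emph{heavier} are meant strictly. A proper subset of $S$ is lighter than $S$, and (R1) says that no $X$--$Y$ separator is lighter than $X$. The weight is useful because it is submodular.

\begin{lemma}\label{l:uncross}
Let $(A,B)$ and $(C,D)$ be separations with separators $S$ and $W$. Let $S'$ and $S''$ be the separators of $(A\cap C,B\cup D)$ and $(A\cup C,B\cap D)$. Then $|S'|+|S''|=|S|+|W|$ and $w(S')+w(S'')\leq w(S)+w(W)$.
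\end{lemma}

\begin{proof}
We have $S'=(S\cap C)\cup(W\cap A)$ and $S''=(S\cap D)\cup(W\cap B)$. So $S'\cup S''=S\cup W$ and $S'\cap S''=S\cap W$, which gives the equality. An edge spanned by $S$ lies in $C$ or in $D$, so it is spanned by $S'$ or $S''$. The same holds for $W$. An edge spanned by both $S$ and $W$ is spanned by both $S'$ and $S''$. Hence $e(S')+e(S'')\geq e(S)+e(W)$.
\end{proof}

\subsection{Well-quasi-orders, labels and roots}

An infinite sequence is \emph{bad} if it has no terms $x_i\leq x_j$ with $i<j$. We use the following standard facts freely. Every infinite sequence in a wqo has an infinite nondecreasing subsequence. Finite unions and products of wqos are wqos. A wqo has no infinite strictly decreasing sequence of down-sets. Finite sequences over a wqo are wqo by the subsequence embedding order (Higman's Lemma~\cite{Higman}).

A \emph{minor model} of $H$ in $G$ assigns to the vertices $v$ of $H$ disjoint nonempty connected \emph{branch sets} $\mu(v)\subseteq V(G)$, so that adjacent vertices get adjacent sets. If moreover nonadjacent vertices get nonadjacent sets, we simply call it a \emph{model}. Thus $H\linm G$ if and only if there is a model. When vertices carry labels from a quasi-order $\Sigma$, we also require that $\mu(v)$ contain a vertex whose label is at least that of $v$.

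\begin{proposition}[Atminas and Lozin~\cite{AL}]\label{p:cographs}
For every wqo $\Sigma$, the $\Sigma$-labeled cographs are wqo by induced subgraph embeddings that do not decrease labels.
\end{proposition}

A \emph{rooted graph} is a graph, possibly labeled, with a sequence of distinct vertices called \emph{roots}. For rooted graphs, $H\linm G$ means that they have the same number of roots and that, in some model, the branch set of the $i$th root of $H$ contains the $i$th root of $G$ for every $i$. We write $H\lperm G$ if this holds after reordering the roots of $H$.

\begin{remark}\label{r:perm}
If $G_1\lperm G_2\lperm\cdots$, then $G_i\linm G_j$ for some $i<j$. Indeed, composing the models from $G_1$ to $G_i$ gives a permutation of the root indices. Two indices $i<j$ give the same permutation, and then the composed model of $G_i$ in $G_j$ respects the order. In particular, a set that is wqo by $\lperm$ is wqo by $\linm$.
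\end{remark}

\subsection{Results on minors and on logic}

The first statement is a special case of the grid theorem for tangles of Robertson and Seymour; see~\cite[1.1]{MSW}, and~\cite{RST} for an explicit bound.

\begin{proposition}\label{p:grid}
For every $n$ there is a computable $\theta_0$ such that the following holds for all $\theta\geq\theta_0$. Let $\mathcal T$ be a set of separations of $G$ of order less than $\theta$ that contains $(A,B)$ or $(B,A)$ for each such separation. Suppose that no three first sides of members of $\mathcal T$ cover $V(G)$. Then $G$ has a minor model of $\Gamma_n$ such that no $(A,B)\in\mathcal T$ of order less than $n$ has all the branch sets of a row inside $A$.
\end{proposition}

\begin{proposition}[Fomin, Golovach and Thilikos~\cite{FGT}; see also~\cite{Campbell}]\label{p:fgt}
For all $t$ and $N$, every graph of sufficiently large treewidth has $K_N$ as a minor or $\Gamma_t$ as an induced minor.
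\end{proposition}

\begin{proposition}[Robertson and Seymour~\cite{GM13}; see also~\cite{GroheMarx}]\label{p:rooted}
Let $Y$ be a set of $p$ vertices of a graph, and let $\cK$ be a family of at least $3p$ disjoint, connected, pairwise adjacent sets. Suppose that no separation $(A,B)$ of order less than $p$ has $Y\subseteq A$ and a member of $\cK$ disjoint from $A$. Then there is a model of $K_p$ with one vertex of $Y$ in each branch set.
\end{proposition}

The last two tools are needed only for item (iv) of Theorem~\ref{t:dich} and for Theorem~\ref{t:algo}.

\begin{proposition}[Marx, O'Sullivan and Razgon~\cite{MOR}]\label{p:mor}
There is a computable function $g$ such that, in any graph, the union of the inclusion-minimal $X$--$Y$ separators of size at most $k$ induces a graph of treewidth at most $g(k)$.
\end{proposition}

This is stated in~\cite{MOR} for separators between two vertices. To get our version, add a vertex complete to $X$ and a vertex complete to $Y$.

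Consider graphs with two distinguished sequences, each of $k$ distinct vertices. Two such graphs are \emph{concatenated} by identifying the second sequence of one with the first sequence of the other. The \emph{$q$-type} of such a graph is the set of monadic second-order sentences of quantifier rank at most $q$ that it satisfies, with the distinguished vertices as constants.

\begin{proposition}[see~\cite{CE}]\label{p:types}
For fixed $k$ and $q$ there are finitely many $q$-types. The $q$-type of a concatenation is determined by, and computable from, those of its two terms. Given $k,q,b$, one can compute the $q$-types of the graphs of treewidth at most $b$.
\end{proposition}

Being a rigid link of order $k$ is expressible in this logic, and so is belonging to $\excl(\cF)$ for finite $\cF$. Once $k$ and $\cF$ are given, \emph{type} means $q$-type for a $q$ large enough to express both.

\section{Antichains for induced minors}\label{s:anti}

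We begin with two families of planar rigid chains.
\begin{itemize}
\item The graph $P_{n+1}[2K_1]$ is a rigid chain of order 2 and length $n$. Its joints are the columns and its links are 4-cycles. It underlies the nested lozenges of~\cite{BKRT}.
\item Let $D_n$ consist of a path $p_0p_1\dots p_{2n}$, a vertex $a$ adjacent to the $p_i$ with $i$ even, and a vertex $b$ adjacent to those with $i$ odd. It is a rigid chain of order 3 and length $n$, with joints $\{a,b,p_{2i}\}$. It is an opened version of the alternating double wheel of~\cite{Thomas85}.
\end{itemize}

By (R1) and Menger's theorem, every rigid link has a linkage. In a rigid chain these concatenate to a linkage from $X_0$ to $X_n$. Conversely, every joint is an $X_0$--$X_n$ separator of size $k$. So each path of an $X_0$--$X_n$ linkage meets each joint exactly once, and the joints cut the paths into \emph{segments} that form a linkage in each link.

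\begin{lemma}\label{l:concat}
If $G$ is a rigid chain with joints $X_0,\dots,X_n$, then $(G,X_0,X_n)$ is a rigid link.
\end{lemma}

\begin{proof}
By induction we may assume $n=2$. Condition (R2) follows by restricting a linkage to $L_1$. For (R1), let $(A,B)$ be a separation with separator $S$, $X_0\subseteq A$ and $X_2\subseteq B$. Apply Lemma~\ref{l:uncross} to $(A,B)$ and $(V(L_1),V(L_2))$. Then $S'$ is an $X_0$--$X_1$ separator of $L_1$ and $S''$ is an $X_1$--$X_2$ separator of $L_2$. Hence $2w(X_1)\leq w(S')+w(S'')\leq w(S)+w(X_1)$.
\end{proof}

\begin{lemma}\label{l:anti}
Let $G_1,G_2,\dots$ be rigid chains of order $k$ whose lengths tend to infinity, each rooted at the vertices of its first and last joints. Then $G_1\lperm G_2\lperm\cdots$ does not hold.
\end{lemma}

\begin{proof}
Suppose it holds. Passing to a subsequence, we may assume that all joints span the same number $m$ of edges, that the first and last joints always share the same number of vertices, and that $G_j$ has length greater than $|V(G_i)|$ when $i<j$. In each chain, list the roots lying only in the first joint, then those in both, then the others. Remark~\ref{r:perm} gives a model $\mu$ of some $G=G_i$ in some $G'=G_j$, with $i<j$, that respects this order. Let $X,Y$ and $X',Y'$ be the end joints of $G$ and $G'$. The branch sets of the vertices of $X$ meet $X'$, and those of $Y$ meet $Y'$.

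Every $X$--$Y$ path of $G$ therefore lifts to a path from $X'$ to $Y'$ that traverses the corresponding branch sets one after the other. Lift a linkage of $G$ in this way. Fewer than $|V(G)|$ edges of the lifted linkage join different branch sets. So in some link of $G'$ each of the $k$ segments stays in one branch set. Let $S$ be the set of the $k$ corresponding vertices of $G$. By (R2), $S$ spans more than $m$ edges.

The branch sets of $S$ cover a joint of $G'$. An $X$--$Y$ path avoiding $S$ would lift to a path avoiding this joint, so $S$ is an $X$--$Y$ separator. This contradicts Lemma~\ref{l:concat}.
\end{proof}

When labels are not available, we mark the roots with trees.

\begin{lemma}\label{l:unlab}
Let $\cF$ be a finite set of graphs of minimum degree at least two. If $\excl(\cF)$ has long rigid chains, then it is not wqo.
\end{lemma}

\begin{proof}
Take rigid chains $G_1,G_2,\dots$ in $\excl(\cF)$ of the same order, with lengths tending to infinity, rooted as in Lemma~\ref{l:anti}. Enumerate each joint and replace each link by a smallest link of the same type. By Proposition~\ref{p:types} we still have rigid chains of $\excl(\cF)$, and their links have bounded size. They have bounded pathwidth, so some tree $T$ is a minor of none of them.

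A non-root vertex of degree at most one is on no linkage, hence in no joint, and deleting it leaves a rigid chain. So we may assume that non-root vertices have degree at least two. We may also assume that all $G_i$ have the same number of roots.

Let $G_i^+$ be obtained by identifying each root $x$ with a vertex of a new copy $T_x$ of $T$. Adding a pendant vertex creates no new induced minor of minimum degree at least two, so $G_i^+\in\excl(\cF)$. We show that $G_i^+\linm G_j^+$, as unrooted graphs, implies $G_i\lperm G_j$. The result then follows from Lemma~\ref{l:anti}.

Consider a model of $G_i^+$ in $G_j^+$. For a root $x$ of $G_i$, the union of the branch sets of $T_x$ is connected and has $T$ as a minor. It fits neither in $G_j$ nor in any $T_{y}-y$, so it contains a root of $G_j$. These unions are disjoint, so each contains exactly one root and all roots are used. Taking them as the branch sets of the roots gives a model of $G_i$ in $G_j^+$.

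No other branch set meets a tree $T_y$. Otherwise it would lie in $T_y-y$, and one farthest from $y$ would be adjacent to at most one branch set. We may therefore intersect all branch sets with $V(G_j)$, which gives $G_i\lperm G_j$.
\end{proof}

The next lemma lists some graphs that long rigid chains cannot avoid.

\begin{lemma}\label{l:unavoid}
An ideal with long rigid chains contains $C_4$ and, for every $t$, one of $K_2*P_t$, $K_1*\Delta_t$ and $P_t[K_2]$.
\end{lemma}

\begin{proof}
Take a rigid chain of order $k$ whose length is large in terms of $k$ and $t$, and a linkage through it made of induced paths. By (R2), for every $i$ there are two paths whose segments in $L_i$ are adjacent but whose vertices in $X_i$ are not. Call such a pair \emph{special} for $L_i$.

Some pair is special for two links $L_i$ and $L_j$ with $i<j$. Its two vertices in $X_i$ are then joined, on each side of $X_i$, by a path with no inner vertex in $X_i$. Two shortest such paths form a hole, which contracts to $C_4$.

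A \emph{bridge} is a path that has its two ends, but no edge and no inner vertex, on the linkage. The linkage covers the joints, so every bridge lies in a link. For $i<j$, record which paths have different vertices in $X_i$ and $X_j$, and which pairs of distinct paths are joined by a bridge in $L_{i+1}\cup\dots\cup L_j$. By Ramsey's theorem and Lemma~\ref{l:concat}, we may pass to a subchain and merge consecutive links so that all links have the same record. Now each path is either a single vertex or is \emph{moving}, meaning that it has an edge in every link. Two distinct paths joined by a bridge are joined by one in every link, and we call them \emph{partners}.

\smallskip\noindent\textit{First case: some moving path $P$ has two partners $Q$ and $R$.}
Cut $P$ into $t+1$ subpaths, each containing two whole segments. For each subpath, take a bridge to $Q$ in one of these two links and a bridge to $R$ in the other, and add their interiors to $Q$ and $R$ respectively. Finally add the last subpath to $Q$. This is a model of $K_2*P_t$.

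\smallskip\noindent\textit{Second case: every moving path has at most one partner.}
Let $P,Q$ be special for $L_i$, and let $pq$ be an edge between their segments, with $p\in P$. Let $S$ be obtained from $X_i$ by replacing its vertices on $P$ and $Q$ by $p$ and $q$. If $P$ is moving, its only partner is $Q$, so its vertex in $X_i$ has no neighbor in $X_i$. The same holds for $Q$. Thus $S$ spans $pq$ and all the edges of $X_i$, and by (R1) it is not an $X_{i-1}$--$X_i$ separator of $L_i$.

It follows that $L_i$ has a bridge from a vertex strictly before $S$ on its path to a vertex strictly after $S$ on its path. The second end can only be on a moving path among $P,Q$. Hence the first end is on $P$ or $Q$ too. Up to exchanging names, the bridge starts on $P$ before $p$, and ends either on $P$ after $p$ or on $Q$ after $q$.

Choose $t-1$ links with the same $P$, $Q$ and the same outcome, at distance at least four from each other and from the ends of the chain. Call their edges $p_jq_j$ and their bridges $R_j$, in order.

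Suppose the bridges end on $P$. Deleting the $p_j$ cuts $P$ into subpaths $P^1,\dots,P^t$. Add the interior of $R_j$ to $P^j$. These sets and the $\{p_j\}$ form a model of $\Delta_t$. Each $P^j$ contains the segment of an unchosen link; add to $Q$ the interior of a $P$--$Q$ bridge of that link. Then $Q$ is adjacent to all the branch sets, and we get $K_1*\Delta_t$.

Suppose the bridges end on $Q$. Cut $P$ just before each $p_j$ and $Q$ just after each $q_j$, into $P^1,\dots,P^t$ and $Q^1,\dots,Q^t$. The edge $p_jq_j$ joins $P^{j+1}$ to $Q^j$, the bridge $R_j$ joins $P^j$ to $Q^{j+1}$, and a bridge of an unchosen link joins $P^j$ to $Q^j$. Add the interiors of these bridges to $P^j$. No link meets two sets whose indices differ by more than one, so we get $P_t[K_2]$.
\end{proof}

Outside tame ideals there are antichains of other kinds.

\begin{lemma}\label{l:sharp}
There are an ideal omitting $E_2$ and an ideal omitting $J_2$ that are not wqo and do not have long rigid chains.
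\end{lemma}

\begin{proof}
By Lemma~\ref{l:unavoid}, an ideal that omits a path does not have long rigid chains. The complements of the cycles of length at least six form an antichain~\cite{BKRT}. They have no three independent vertices, so the ideal they generate omits $E_2$ and $P_5$.

For $n\geq3$, let $B_n$ be obtained from $K_{n,n}$, its \emph{core}, by adding for each edge of a Hamiltonian cycle an \emph{ear}, that is, a vertex adjacent to the two ends of the edge. An ear is not an inner vertex of an induced path, so $P_6\not\linm B_n$. In a model in $B_n$, an ear can be dropped from any branch set with more than one vertex. So we may assume that every branch set is a single ear or lies in the core. Since $J_2$ has minimum degree three and contains $P_4$, it follows that $J_2\not\linm B_n$.

In such a model of $B_m$ in $B_n$, the core is mapped into the core. A connected subset of the core with at least two vertices dominates the core, while every vertex of $B_m$ is nonadjacent to some other vertex of its core. So all branch sets are singletons. The core has no triangle, so ears are mapped to ears. Thus $C_{2m}$ is a subgraph of $C_{2n}$ and $m=n$. Hence the $B_n$ form an antichain.
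\end{proof}

\section{The dichotomy theorem}\label{s:dich}

In this section we assume Theorem~\ref{t:wqo}. Note that every planar graph is an induced minor of a grid: it is a minor of some $\Gamma_n$, hence an induced minor of the 1-subdivision of $\Gamma_n$, which is an induced subgraph of $\Gamma_{2n-1}$.

\begin{proof}[Proof of Theorem~\ref{t:dich}]
Clearly (i) implies (ii) and (iv). Under the additional hypothesis, (iv) implies (iii) by Lemma~\ref{l:unlab}.

Suppose (iii) fails. Take a sequence of chains of $\cG$ as in Lemma~\ref{l:anti}, all with the same number of roots. Give one label to the roots and an incomparable one to the other vertices. A labeled model between two of these graphs witnesses $\lperm$. So the sequence has no infinite nondecreasing subsequence, and (ii) fails.

Suppose (iii) holds. Then $\cG$ omits one of the planar graphs $D_n$, so it omits a grid. It therefore omits $J_t$, $E_t$ and $\Gamma_t$ for large $t$, and Theorem~\ref{t:wqo} gives (i).
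\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:algo}]
If no member of $\cF$ is planar, then $\excl(\cF)$ contains every $D_n$ and the answer is no. Otherwise, search for $t$ such that $\excl(\cF)$ omits $J_t$, $E_t$ and $\Gamma_t$, and compute $\theta$. By Theorems~\ref{t:dich} and~\ref{t:wqo}, it is enough to decide, for each $k<\theta$, whether $\excl(\cF)$ has arbitrarily long rigid chains of order $k$.

We may restrict ourselves to links $(L,X,Y)$ that cease to be rigid when any vertex $v\notin X\cup Y$ is deleted. As (R2) is preserved by deletion, $L-v$ then has a separator $S$ lighter than $X$. In $L$, the set $S\cup\{v\}$ is a separator and $S$ is not. So $v$ is in a minimal separator of size at most $k+1$. By Proposition~\ref{p:mor}, $L$ has treewidth at most $g(k+1)+2k$.

Compute the types of the rigid links within this bound, and regard them as letters. A word describes a rigid chain when consecutive letters induce the same graph on the identified vertices. By Proposition~\ref{p:types} we can construct a finite automaton that checks this, keeps track of the type of the concatenation, and accepts if the concatenation is in $\excl(\cF)$. It remains to test whether its language is infinite.
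\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:classes}]
Each of $K_2*P_t$, $K_1*\Delta_t$ and $P_t[K_2]$ has $K_1*P_t$ as an induced minor. So all three statements follow from Lemma~\ref{l:unavoid} and Theorem~\ref{t:dich}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:pairs}]
The ideal is tame, so it is wqo when $H$ is a fan. Conversely, suppose it is wqo. As $K$ is not planar, Lemma~\ref{l:unlab} shows that $H\linm P_n[2K_1]$ and $H\linm D_n$ for some $n$. The first containment has three consequences.
\begin{enumerate}[(a)]
\item $H$ has no $W_4$ minor. Indeed, $W_4$ is 3-connected, and $P_n[K_2]$ is made of copies of $K_4$ glued along edges.
\item $H$ has no $K_{2,5}$ minor. To see this, take two disjoint connected sets of $P_n[K_2]$. Each occupies an interval of columns. If the intervals intersect, the common columns are full, and any third connected set adjacent to both meets the column just before or just after them. If they do not intersect, such a set meets the last column of the left interval or the next one. Either way there are at most four disjoint such sets.
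\item Every hole of $H$ has length four and has two opposite vertices with the same neighborhood in $H$. Indeed, the union of its branch sets contains a hole of $P_n[2K_1]$ meeting all of them. This hole contains both vertices of a column, so it has length four. These two vertices are twins and lie in nonadjacent branch sets, which must therefore be singletons.
\end{enumerate}

Now consider a model of $H$ in $D_n$. Suppose that $a$ and $b$ lie in the branch sets of distinct vertices $a'$ and $b'$. Then $H-\{a',b'\}$ is a disjoint union of paths, and each of its edges is adjacent to both $a'$ and $b'$. By (a) each path has at most five vertices. By 2-connectivity each path is adjacent to $a'$ and $b'$, so by (b) there are at most four paths. Then $|V(H)|\leq22$, a contradiction.

So $H-a'$ is a disjoint union of paths for some vertex $a'$. By 2-connectivity it is a single path, with both ends adjacent to $a'$. If $H$ is not a fan, it has a hole through $a'$, and (c) forces $H=C_4$, a contradiction.
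\end{proof}

\section{Graphs not containing $J_t$, $E_t$ or $\Gamma_t$}\label{s:dec}

We first prove Theorem~\ref{t:dec}. We then show that gluing graphs from a wqo onto a set of bounded depth yields a wqo.

\subsection{A decomposition theorem for lean sets}

Fix $t$ and let $N=(16t)^2+1$. Choose $n>16t$ such that every graph with $\Gamma_n$ as a spanning subgraph has a $K_N$ minor or a $\Gamma_t$ induced minor. Such an $n$ exists by Proposition~\ref{p:fgt}, and exhaustive search finds one. Let $\theta=\max(\theta_0,32t)$, with $\theta_0$ given by Proposition~\ref{p:grid} for $n$.

Let $G$ and $U$ be as in Theorem~\ref{t:dec}. If $|U|<3\theta$ we can take $Z=\emptyset$, so we assume $|U|\geq3\theta$ throughout this subsection.

For every set $S$ with $|S|<\theta$, there is a unique component $\beta(S)$ of $G-S$ with
\[
|U\setminus\beta(S)|\leq|S| .
\]
Indeed, take a minimal union $C$ of components with $|U\setminus C|\leq|S|$. If $C$ splits into two smaller unions, leanness shows that each has at most $|S|$ vertices of $U$, so $|U|\leq3|S|$, which is false. Uniqueness is clear, and it gives $\beta(S')\subseteq\beta(S)$ when $S\subseteq S'$.

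\begin{lemma}\label{l:clique}
There is a model of $K_N$ in $G$ such that, whenever $|S|\leq16t$, every branch set disjoint from $S$ lies in $\beta(S)$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{p:grid} to the separations $(A,B)$ of order less than $\theta$ with $|A\cap U|<\theta$. Contract the branch sets of the resulting grid and delete all other vertices. By the choice of $n$, this induced minor of $G$ has a $K_N$ minor. So $G$ has a model of $K_N$ whose branch sets are unions of branch sets of the grid.

Let $|S|\leq16t$. Our set of separations contains $(V(G)\setminus\beta(S),\beta(S)\cup S)$. Hence every row avoiding $S$ meets $\beta(S)$, and so lies in it. There is such a row, so every column avoiding $S$ lies in $\beta(S)$ too. Thus all but at most $|S|^2<N$ branch sets of the grid lie in $\beta(S)$. Some branch set of $K_N$ then lies in $\beta(S)$, and so do all those that avoid $S$.
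\end{proof}

\begin{lemma}\label{l:path}
For every induced path $P$ of $G$ there is a set $S$ with $|S|<16t$, $|S\cap V(P)|\leq3$ and $V(P)\cap\beta(S)=\emptyset$.
\end{lemma}

\begin{proof}
We use induction on $|V(P)|$, starting from the empty path. Take the set given for $P$ minus an end, and add that end. We get $S_0$ with $|S_0|\leq16t$ and $V(P)\cap\beta(S_0)=\emptyset$. Let $\cK$ consist of the branch sets from Lemma~\ref{l:clique} that avoid $S_0$. There are at least $16t$ of them, and they lie in $H=G-V(P)$.

A separation $(A,B)$ of $H$ \emph{cuts off} a set $Y$ if $Y\subseteq A$ and some member of $\cK$ is disjoint from $A$. In that case every member that avoids $A\cap B$ is disjoint from $A$. Call $Y$ \emph{free} if no separation of order less than $|Y|$ cuts it off. For a subpath $R$ of $P$, let $N_H(R)$ be its set of neighbors in $H$. Call $R$ \emph{rich} if no separation of order less than $4t$ cuts off $N_H(R)$.

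We claim that if $Y$ is free, $|Y|<4t$ and $R$ is rich, then $Y\cup\{y\}$ is free for some $y\in N_H(R)\setminus Y$. (This is the exchange property of the matroid of a tangle~\cite{GM10}.) Take a separation $(A,B)$ of order $|Y|$ that cuts off $Y$, with $A$ maximal; $(Y,V(H))$ is a candidate. As $R$ is rich, there is $y\in N_H(R)\setminus A$. Suppose that $(A',B')$ has order at most $|Y|$ and cuts off $Y\cup\{y\}$. Since $Y$ is free, $(A\cap A',B\cup B')$ has order at least $|Y|$. So $(A\cup A',B\cap B')$ has order at most $|Y|$. It cuts off $Y$, because some member of $\cK$ avoids both $A\cap B$ and $A'\cap B'$. This contradicts the maximality of $A$ and proves the claim.

Suppose $P$ has four disjoint rich subpaths. Extend them to a partition of $P$ into rich subpaths $R_1,\dots,R_4$. By the claim there are disjoint sets $Y_i\subseteq N_H(R_i)$ of size $t$ whose union is free. Proposition~\ref{p:rooted} gives a model of $K_{4t}$ in $H$ with one vertex of this union in each branch set. Merge its branch sets into $t$ groups, each meeting all four $Y_i$. With $R_1,\dots,R_4$ they form a model of $J_t$, a contradiction.

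For subpaths of a path, the packing and covering numbers are equal. So some set of at most three vertices of $P$ meets every rich subpath. Deleting it leaves at most four subpaths $R$, none of them rich. For each, take a separation of order less than $4t$ that cuts off $N_H(R)$. Let $S$ consist of their separators and the deleted vertices, so that $|S|<16t$.

Some $K\in\cK$ avoids $S$, and so lies in $\beta(S)$. If $\beta(S)$ met $P$, a shortest path in $\beta(S)$ from $K$ to $P$ would contain a path of $H-S$ from $K$ to one of the sets $N_H(R)$. There is no such path.
\end{proof}

Let $Z$ be the set of vertices $v$ that are joined to $U\setminus\{v\}$ by $\theta$ paths sharing only $v$. Components of $G-U$ have fewer than $\theta$ neighbors, so $Z\subseteq U$. Define ties on $Z$ as in Theorem~\ref{t:dec}. The \emph{torso} is the graph on $Z$ whose edges are the pairs that are adjacent in $G$ or tied. Put $f=\theta^{32t}$.

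\begin{lemma}\label{l:torso}
Both $G[Z]$ and the torso are cographs, and $|N[C]\cap U|\leq f$ for every component $C$ of $G-Z$.
\end{lemma}

\begin{proof}
Let $P$ be an induced path and let $S$ be given by Lemma~\ref{l:path}. Every path from $P$ to $U$ meets $S\cup(U\setminus\beta(S))$, a set of fewer than $32t$ vertices; more precisely, it meets $S$ or ends in $U\setminus\beta(S)$. So there are fewer than $32t$ disjoint paths from $P$ to $U$. For the same reason no vertex of $P-S$ is in $Z$, so $P$ has at most three vertices in $Z$.

In particular $G[Z]$ is a cograph. Suppose the torso has an induced $P_4$. Replace each of its edges that is not in $G$ by a shortest path through a component of $G-Z$. The neighborhood of a component is a clique of the torso. So these components are distinct, and each is adjacent to only two of the four vertices. We get an induced path with four vertices in $Z$, a contradiction.

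Now take a breadth-first search tree of a component $C$, and attach each vertex of $N(C)$ to it as a leaf. Keep only the paths from the root to the vertices of $U$. A vertex with children is in $C$, hence not in $Z$, so it has fewer than $\theta$ children. \emph{Mark} the vertices that are in $U$ or have at least two children. The proper ancestors of any vertex form an induced path of $G$. The marked ones among them start disjoint paths to $U$, each either trivial or descending through a child off that path. So every vertex has fewer than $32t$ marked proper ancestors. Unmarked vertices have exactly one child, so there are at most $\sum_{j<32t}(\theta-1)^j\leq f$ marked vertices.
\end{proof}

In particular, every component of $G-Z$ has at most $f$ neighbors. Put $\ell=t(f+1)f+(3f+2)(2t+2)^2$. The next lemma is the only place where we use that $E_t$ is excluded.

\begin{lemma}\label{l:biclique}
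Let $Y_1,Y_2\subseteq Z$ be disjoint sets of size at least $\ell$ that are complete to each other in the torso. Then $Y=Y_1\cup Y_2$ can be made basic by deleting at most $\ell$ vertices.
\end{lemma}

\begin{proof}
Suppose not. Since $G[Y]$ is a cograph, after deleting any $\ell$ vertices $Y$ still contains a tied pair and a nonadjacent pair. So we can choose successively $t(f+1)$ components $C_i$ of $G-Z$, with distinct $a_i,b_i\in Y\cap N(C_i)$ outside $N(C_j)$ for all $j<i$. Keep the last of these triples, discard the at most $f$ others whose pair meets the neighborhood of its component, and repeat. After renumbering we have $t$ triples with $a_i,b_i\notin N(C_j)$ whenever $i\neq j$. Choose nonadjacent $x,y\in Y$ outside $N(C_1)\cup\dots\cup N(C_t)$.

We build a model of $E_t$, starting from the sets $C_i$ and the $2t+2$ singletons $a_i,b_i,x,y$. Call a vertex of $Z$ \emph{used} if it is in a current branch set, or is adjacent to a component of $G-Z$ contained in one. Consider in turn the pairs $\{p,q\}\neq\{x,y\}$ of the $2t+2$ vertices. The torso has a path from $p$ to $q$ with one or two inner vertices, all in $Y$ and unused. For each edge of this path that is not in $G$, take a component of $G-Z$ adjacent to both ends. One of these ends is unused, so the component is not yet in a branch set. Add the inner vertices and these components to the branch set of one of $p,q$ that is not $x$ or $y$.

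Initially at most $tf+2$ vertices are used, and each step uses at most $3f+2$ more. So fewer than $\ell$ are ever used, and the paths exist. Nothing we add is adjacent to a set $C_i$, and $x$ and $y$ remain singletons. Hence $E_t\linm G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dec}]
Item (i) is in Lemma~\ref{l:torso}. For (ii), put $d_j=\ell+(\ell-j)(\ell+1)$. We show by downward induction on $j\leq\ell$ that a set $M\subseteq Z$ which is complete in the torso to $j$ vertices of $Z\setminus M$ has depth at most $d_j$.

For $j=\ell$, either $|M|<\ell$ or Lemma~\ref{l:biclique} applies. Let $j<\ell$, and let $M'$ be a component of the torso restricted to $M$. It is enough to show that $M'$ has depth at most $d_j-1=d_{j+1}+\ell$. We may assume $|M'|\geq2$. As the torso is a cograph, $M'$ splits into two nonempty sets that are complete to each other in it. If both have size at least $\ell$, apply Lemma~\ref{l:biclique}. Otherwise delete the smaller set. The other one is complete to at least $j+1$ vertices, and induction applies.

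The case $j=0$ bounds the depth of $Z$. We take $d=\max(d_0,f,3\theta)$.
\end{proof}

\subsection{From bounded depth to well-quasi-ordering}

In this subsection, graphs are labeled by a fixed wqo $\Sigma$. A \emph{star decomposition} of a rooted graph $H$ consists of a \emph{center} $Z\subseteq V(H)$, which contains the roots, and a family of rooted induced subgraphs called \emph{petals}, such that:
\begin{itemize}
\item the roots of a petal are its vertices in $Z$;
\item every vertex outside $Z$ is in exactly one petal, which contains all its neighbors.
\end{itemize}
Two vertices of $Z$ are tied if they are roots of a common petal.

\begin{lemma}\label{l:glue}
Let $H$ and $H'$ have star decompositions with centers $Z$ and $Z'$, and let $\nu$ be a model of $H[Z]$ in $H'[Z']$ respecting labels and roots. Suppose that $\pi$ is an injection from the petals of $H$ to those of $H'$ with $P\linm\pi(P)$ for every $P$. Suppose also that, for all $P$ and $i$, the $i$th root of $\pi(P)$ lies in $\nu(z)$, where $z$ is the $i$th root of $P$. Then $H\linm H'$.
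\end{lemma}

\begin{proof}
Let $\mu(v)$ be the union of the branch sets of $v$ in $\nu$ and in the models of the petals containing $v$. It is connected. Every root of $\pi(P)$ is assigned to the same vertex by $\nu$ and by the model of $P$. So the sets $\mu(v)$ are disjoint, and $\mu$ restricts to $\nu$ on $Z'$ and to the model of $P$ on $\pi(P)$. Every edge of $H$ is in $H[Z]$ or in a petal, and every edge between two sets $\mu(v)$ is in $H'[Z']$ or in some $\pi(P)$. Hence $\mu$ is a model.
\end{proof}

\begin{lemma}\label{l:bounded}
Let $\cP$ be a wqo set of rooted graphs and let $c$ be an integer. The rooted graphs that have a star decomposition with a center of size at most $c$ and petals in $\cP$ are wqo.
\end{lemma}

\begin{proof}
We may assume that the centers all induce the same unlabeled rooted graph. Record the label of each vertex of the center. For each sequence of distinct vertices of the center, record the list of the petals with this sequence of roots. The records are wqo by Higman's Lemma, and Lemma~\ref{l:glue} applies with $\nu$ the identity.
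\end{proof}

Inside a clique, any vertices can be merged by contractions. To exploit this, define a \emph{system of rank $r$} to be a finite set with a finite family of labeled \emph{tuples}, each a sequence of at most $r$ distinct elements. Write $\cH\preceq\cH'$ if there are an injection $\pi$ from the tuples of $\cH$ to those of $\cH'$ that does not decrease labels, and a partial map $\varphi$ from the elements of $\cH'$ to those of $\cH$ that sends $\pi(e)$ to $e$, entry by entry, for every tuple $e$. A much deeper theorem of this kind is proved in~\cite{GM23}; the case we need has a short proof.

\begin{lemma}\label{l:systems}
The systems of rank $r$ with labels in a wqo are wqo by $\preceq$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being Higman's Lemma. Suppose there is a bad sequence with labels in a wqo $\Lambda$. Choose a minimal down-set $D\subseteq\Lambda$ for which there is a bad sequence $\cH_1,\cH_2,\dots$ whose $r$-tuples have labels in $D$ and whose shorter tuples have labels in an arbitrary wqo. For $q\in D$, let $m_q(j)$ be the maximum number of disjoint $r$-tuples of $\cH_j$ with label at least $q$.

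\smallskip\noindent\textit{First case: some $m_q$ is bounded on an infinite subsequence.}
On a further subsequence, each system has a set $\{x_1,\dots,x_c\}$, with the same $c$, that meets all $r$-tuples with label at least $q$. Delete these elements from all tuples. In the label of each resulting tuple of length less than $r$, also record its original length and which positions held which $x_i$, and compare this information by equality. The remaining $r$-tuples have labels in a smaller down-set, so the new sequence is not bad. Extending $\varphi$ by $x_i\mapsto x_i$ shows that the old one is not bad either.

\smallskip\noindent\textit{Second case: every $m_q$ tends to infinity.}
Let $\cH_j^-$ be $\cH_j$ without its $r$-tuples. By induction we may assume that $\cH_1^-\preceq\cH_j^-$ for all $j$. We can restrict $\varphi$ to the entries of the image tuples, whose number is bounded independently of $j$. For large $j$, we can then greedily give the $r$-tuples of $\cH_1$ images with large enough labels that are disjoint from each other and from the domain of $\varphi$. Extending $\varphi$ to them gives $\cH_1\preceq\cH_j$, a contradiction.
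\end{proof}

\begin{lemma}\label{l:depth}
Let $\cP$ be a wqo set of rooted graphs and let $c,d$ be integers. Consider the rooted graphs $H$, with a set $R$ of at most $c$ roots, that have a star decomposition with petals in $\cP$ and center $R\cup M$, where $M$ is disjoint from $R$ and has depth at most $d$. These rooted graphs are wqo.
\end{lemma}

\begin{proof}
We use induction on $d$, for all $c$ at once. Let $d=0$ and consider an infinite sequence of such graphs. We may assume that the rooted graphs $H[R]$ are the same up to labels, and that the label of each root is nondecreasing along the sequence. The \emph{trace} of $v\in M$ is its neighborhood in $R$. The \emph{description} of a petal consists of the petal and of a list that gives, for each of its roots, either the vertex of $R$ it equals or its trace. Members of $\cP$ have boundedly many roots, so there are finitely many lists. Comparing lists and traces by equality, descriptions are wqo. We may assume that one of the following cases holds for the whole sequence.

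\smallskip\noindent\textit{First case: $M$ induces a cograph and contains no tied pair.}
Every petal has at most one root in $M$. Label $v\in M$ by its original label, its trace, and the sequence of the descriptions of the petals containing it. Apply Proposition~\ref{p:cographs} to these labeled cographs, and Higman's Lemma to the descriptions of the petals with no root in $M$. We obtain an earlier and a later term to which Lemma~\ref{l:glue} applies.

\smallskip\noindent\textit{Second case: $M$ is a clique.}
Form a system on $M$. Each petal gives the tuple of its roots in $M$, labeled by its description. Each $v\in M$ gives the tuple $(v)$, labeled by the label and the trace of $v$; these labels are incomparable with descriptions. Lemma~\ref{l:systems} gives an earlier term $H$, a later term $H'$, and maps $\pi,\varphi$. Restrict $\varphi$ to the entries of the image tuples, so that it preserves traces. For $v\in M$, the set $\nu(v)=\varphi^{-1}(v)$ is a nonempty clique whose vertices have the trace of $v$, and one of them has a large enough label. With the identity on $R$, this is a model of the center of $H$ in the center of $H'$. Again Lemma~\ref{l:glue} applies.

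\smallskip
Now let $d>0$. Let $R'$ be $R$ together with the vertex deleted in the definition of depth, if any, and let $M_1,\dots,M_s$ be the parts. Let $H_i$ be induced by $R'\cup M_i$ and the petals with a root in $M_i$, and root it at $R'$. Different parts are not tied, so these petals have all their roots in $R'\cup M_i$. By induction, the graphs $H_i$ arising from all $H$ are wqo. Together with the petals whose roots are all in $R'$, they form a star decomposition of $H$ with center $R'$. We conclude by Lemma~\ref{l:bounded}.
\end{proof}

\section{Graphs not containing long rigid chains}\label{s:wqo}

We now prove Theorem~\ref{t:wqo}. The plan is that of Robertson and Seymour~\cite{GM4} for minors of graphs of bounded treewidth, with the weight of a separator in place of its size.

\subsection{A tree-decomposition that is lean for the weight}

Let $(T,(V_u)_{u\in V(T)})$ be a tree-decomposition of $G$. The \emph{adhesion set} of an edge $uv$ is $V_u\cap V_v$, and $rTs$ is the path of $T$ from $r$ to $s$. For a given $\theta$, a \emph{defect} is a tuple $(r,s,A,B)$ in which $r,s$ are nodes, possibly equal, and $(A,B)$ is a separation of order less than $\theta$ whose separator is lighter than $V_r\cap A$, than $V_s\cap B$, and than every adhesion set of $rTs$.

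The following is a weighted form of Thomas' theorem on lean tree-decompositions~\cite{Thomas90}, and its proof adapts that of Bellenbaum and Diestel~\cite{BD}. Versions with bounded adhesion and with general submodular functions appear in~\cite{CDHH} and~\cite{Erde}.

\begin{lemma}\label{l:lean}
For every $\theta\geq1$, every graph $G$ has a tree-decomposition with adhesion sets of size less than $\theta$ such that:
\begin{enumerate}[(i)]
\item there is no defect;
\item every bag is $\theta$-lean;
\item for every edge $uv$, some component $C$ of $G-V_u$ has $N(C)=V_u\cap V_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each tree-decomposition with adhesion sets of size less than $\theta$, list the number of bags of each possible weight, from the heaviest weight down. Choose a decomposition whose list is lexicographically least. No bag is contained in an adjacent one, since otherwise we could contract an edge of $T$.

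\smallskip\noindent\textit{Proof of (i).}
Suppose there is a defect, and choose one with $rTs$ as short as possible. Fix $Z_1=V_r\cap A$ and $Z_2=V_s\cap B$. For $x\in V(G)$, let $\delta(x)$ be the least distance from $rTs$ to a node whose bag contains $x$. Choose $(A,B)$ anew, subject to $Z_1\subseteq A$ and $Z_2\subseteq B$, so that $S=A\cap B$ minimizes first $w(S)$ and then $\sum_{x\in S}\delta(x)$. We still have a defect.

Root $T$ at $s$, let $C_u$ be the union of the bags of $u$ and its descendants, and put
\[
A_u=(V_u\cap A)\cup(S\cap C_u).
\]
This is a tree-decomposition of $G[A]$: we have restricted the bags to $A$ and extended the subtree of each vertex of $S$ up to $s$. Symmetrically, rooting $T$ at $r$, define a tree-decomposition $(B_u)$ of $G[B]$. Joining the nodes of $A_s$ and $B_r$ gives a tree-decomposition of $G$, in which the new edge has adhesion set $S$.

Let $W$ be either $V_u$ or the adhesion set between $u$ and its parent, with $T$ rooted at $s$. Put $D=(V(G)\setminus C_u)\cup W$. Then $(C_u,D)$ is a separation with separator $W$, and $V_s\subseteq D$. Apply Lemma~\ref{l:uncross} to $(A,B)$ and $(C_u,D)$. The set $S'=(W\cap A)\cup(S\cap C_u)$ is the bag or adhesion set that replaces $W$ in the decomposition of $G[A]$. The set $S''=(W\cap B)\cup(S\cap D)$ is the separator of $(A\cup C_u,B\cap D)$, which has $Z_1$ on its first side and $Z_2$ on its second. So $w(S'')\geq w(S)$, and hence $w(S')\leq w(W)$. The same holds for $G[B]$. In particular, all new adhesion sets have size less than $\theta$.

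We claim that
\begin{equation}\label{e:claim}
\text{if $w(A_u)=w(V_u)$, then $u$ is not on $rTs-r$, and $V_u\subseteq A$.}
\end{equation}
Take $W=V_u$, so that $w(S'')=w(S)$. If $u$ is on $rTs-r$, then $V_u$ contains an adhesion set of $rTs$, and $(u,s,A\cup C_u,B\cap D)$ is a defect with a shorter path. So $u$ is not on $rTs-r$, and its proper descendants are farther from $rTs$ than $u$ is. The vertices of $S\setminus S''$ occur only in the bags of these descendants, while $S''\setminus S\subseteq V_u$. As $|S''|=|S|$, the choice of $S$ forces $S''=S$. Hence $V_u\cap B\subseteq S$, which proves~\eqref{e:claim}. The symmetric statement holds for $B_u$.

Say that $u$ \emph{splits} if $A_u$ and $B_u$ are both lighter than $V_u$. If $u$ does not split, then by~\eqref{e:claim} one of $A_u,B_u$ has the weight of $V_u$ and the other is a subset of $S$. Some node of $rTs$ splits:
\begin{itemize}
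\item every inner node of $rTs$ does, by~\eqref{e:claim};
\item if $r=s$, then $V_r$ is contained in neither $A$ nor $B$, because $Z_1$ and $Z_2$ are heavier than $S$, so $r$ splits;
\item if $rs$ is an edge and neither end splits, then $V_r\subseteq A$ and $V_s\subseteq B$, so $V_r\cap V_s\subseteq S$, which is impossible in a defect.
\end{itemize}
All bags on $rTs$ are heavier than $S$. So the largest weight $\omega$ of the bag of a splitting node exceeds $w(S)$. The new decomposition has fewer bags of weight $\omega$, and equally many of each larger weight. This is a contradiction.

\smallskip\noindent\textit{Proof of (ii).}
The neighborhood of a component of $G-V_u$ lies in an adhesion set. The other condition is (i) with $r=s=u$.

\smallskip\noindent\textit{Proof of (iii).}
Let $X=V_u\cap V_v$, and let $C$ be a component of $G-V_u$ that meets $V_v$. Then $N(C)\subseteq X$. If the inclusion were strict, both sides of the separation $(N[C],V(G)\setminus C)$ would contain more than $|N(C)|$ vertices of $V_v$, contrary to (ii).
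\end{proof}

\subsection{A lemma on trees}

Consider a forest made of possibly infinitely many finite rooted trees, with a quasi-order $\preceq$ on its nodes and a map $\rho$ from its nodes to a finite totally ordered set. Say that $u$ \emph{precedes} $v$ if $v$ is a proper descendant of $u$ and $\rho(u)=\rho(v)\leq\rho(z)$ for all $z$ between them. The lemma on trees of~\cite{GM4} assumes that $v\preceq u$ whenever $u$ precedes $v$. We need a version in which this may fail a bounded number of times in a row.

\begin{lemma}\label{l:trees}
Suppose that for some $h$ there are no nodes $u_0,\dots,u_h$ such that, for all $i\geq1$, $u_{i-1}$ precedes $u_i$ and $u_i\not\preceq u_{i-1}$. If the nodes are not wqo, then there is a bad sequence of nodes whose children form a wqo set.
\end{lemma}

\begin{proof}
Suppose there is no such sequence. Call a set $Y$ of nodes \emph{critical} if it is not wqo, but the children of its members that lie outside $Y$ form a wqo set. The set of all nodes is critical, and removing a wqo subset from a critical set leaves a critical set. Choose a critical set $Y_0$ for which $r=\min\rho(Y_0)$ is largest, and call a node \emph{low} if its $\rho$-value is $r$. In a critical subset of $Y_0$ the low nodes are not wqo, since otherwise removing them would increase the minimum.

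Given a critical set $Y_j\subseteq Y_0$, we construct a critical set $Y_{j+1}\subseteq Y_j$. Following Nash-Williams~\cite{NW}, choose a bad sequence $x_1,x_2,\dots$ of low nodes of $Y_j$ in which each term in turn has as few descendants as possible. Let $D$ be the set of nodes $v$ such that, for some $i$, $v$ is a proper descendant of $x_i$ and the path from $x_i$ to $v$ lies in $Y_j$. The children of the $x_i$ are not wqo, and those outside $Y_j$ are, so $D$ is not wqo. A child of a member of $D$ that is outside $D$ is outside $Y_j$. Hence $D$ is critical.

Let $D'$ be the set of low nodes $v\in D$ such that $v\preceq x_i$ for some proper ancestor $x_i$ of $v$. We claim that $D'$ is wqo. Otherwise take a bad sequence $v_1,v_2,\dots$ in $D'$, with corresponding indices $i_1,i_2,\dots$. Dropping initial terms, we may assume that $i_1$ is the least index. Then $x_1,\dots,x_{i_1-1},v_1,v_2,\dots$ is bad, because $x_a\preceq v_b$ would give $x_a\preceq x_{i_b}$ with $a<i_b$. This contradicts the choice of $x_{i_1}$.

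So $Y_{j+1}=D\setminus D'$ is critical. Each of its low nodes $v$ is preceded by a low node $u\in Y_j$ with $v\not\preceq u$. Starting from a low node of $Y_h$ and going back to $Y_0$ gives a sequence $u_0,\dots,u_h$ excluded by the hypothesis.
\end{proof}

\subsection{Well-quasi-ordering the ideal}

\begin{proof}[Proof of Theorem~\ref{t:wqo}]
Choose $h$ so that $\cG$ has no rigid chain of length $h$ and order less than $\theta$. Suppose there is a bad sequence of graphs of $\cG$ labeled by a wqo. Give each of them a tree-decomposition from Lemma~\ref{l:lean}, with an arbitrary root, and consider the forest of all these trees.

For a node $u$, let $X_u$ be the adhesion set between $u$ and its parent, or $\emptyset$ if $u$ is a root. Let $G_u$ be the labeled graph induced by the bags of $u$ and its descendants, rooted at $X_u$ in some order. Put $\rho(u)=w(X_u)$, and write $v\preceq u$ if $G_v\lperm G_u$. The roots of the trees show that the nodes are not wqo.

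Suppose that $u$ precedes $v$ in the decomposition of a graph $G$, and let $L=G_u-(V(G_v)\setminus X_v)$. Every path of $G$ from $X_u$ to $X_v$ contains such a path of $L$, so an $X_u$--$X_v$ separator of $L$ is one of $G$. If it were lighter than $X_u$, it would give a defect. Hence $(L,X_u,X_v)$ satisfies (R1).

If (R2) fails, then $L$ has a linkage in which two paths are adjacent exactly when their ends in $X_v$ are. Take these paths as the branch sets of the vertices of $X_v$, and singletons for the other vertices of $G_v$. This shows $v\preceq u$. So if $v\not\preceq u$, then $(L,X_u,X_v)$ is a rigid link. Nodes $u_0,\dots,u_h$ as in Lemma~\ref{l:trees} would therefore give an induced subgraph of $G$ that is a rigid chain of length $h$, with joints $X_{u_0},\dots,X_{u_h}$. There is no such chain.

By Lemma~\ref{l:trees} and Remark~\ref{r:perm}, there is a bad sequence of nodes such that the rooted graphs $G_v$, for $v$ a child of one of its terms, form a set $\cP$ that is wqo by $\linm$.

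Let $u$ be a term of this sequence, in the decomposition of a graph $G$. Apply Theorem~\ref{t:dec} to $G$ and $U=V_u$ to get $Z$. By Lemma~\ref{l:lean}(iii), we can assign to each child $v$ of $u$ a component $C$ of $G-Z$ with $X_v\subseteq N[C]$. For each component $C$ of $G-Z$, let $H_C$ be the graph induced by $N[C]\cap U$ and the graphs $G_v$ of the children assigned to $C$. Root it at $N[C]\cap(Z\cup X_u)$. It has a star decomposition with center $N[C]\cap U$, of size at most $d$, and petals in $\cP$. By Lemma~\ref{l:bounded}, the graphs $H_C$ arising from all terms $u$ form a wqo set.

The graphs $H_C$ are the petals of a star decomposition of $G_u$ with center $Z\cup X_u$. Two vertices of $Z$ that are roots of the same $H_C$ lie in $N(C)$, so they are tied in the sense of Theorem~\ref{t:dec}. Hence $Z\setminus X_u$ has depth at most $d$ in this star decomposition. By Lemma~\ref{l:depth} the graphs $G_u$ are wqo, although the sequence is bad. This contradiction completes the proof.
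\end{proof}

\section{Concluding remarks}\label{s:fin}

In tame ideals, rigid chains are the only obstruction to labeled well-quasi-ordering, and two labels suffice to detect them. For induced subgraphs, hereditary 2-wqo classes have bounded clique-width~\cite{DMT}. This is not so here. The graphs made of a clique and an independent set of vertices of degree at most two form an ideal that omits $C_4$ and $K_5^-$, so it is labeled wqo by Corollary~\ref{c:classes}. Its clique-width is unbounded, since complementing the clique yields the 1-subdivision of any graph.

We have not settled the question of~\cite{BKRT} for every set of forbidden graphs. By Lemma~\ref{l:sharp}, Theorem~\ref{t:dich} becomes false if either $J_t$ or $E_t$ is dropped from the definition of tameness, so a general answer needs further obstructions. We do not know whether (i) and (ii) are equivalent for all ideals. In the unlabeled setting, our converse requires finitely many forbidden graphs of minimum degree at least two. It would be interesting to know whether unlabeled well-quasi-ordering of tame ideals remains decidable without the degree condition. Finally, we made no attempt to optimize the number 23 in Corollary~\ref{c:pairs}. Theorems~\ref{t:dich} and~\ref{t:algo} decide each pair with a smaller 2-connected $H$, but we have not listed the exceptions, which include $C_4$ and $\htg$.

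\end{document}
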